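\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Mg}{\overline{\mathcal{M}}_g}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\length}{length}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

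\title{Slopes of Fibred Surfaces and Moduli of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An effective divisor on the moduli space of stable curves bounds from below the slope of every semistable fibration whose general fibre avoids it. We prove that, for divisors of slope at least six, the same bound holds for all relatively minimal fibrations, whatever their singular fibres. This gives the Eisenbud--Harris inequality for arbitrary fibrations in every even genus, including the sharp bound $25/6$ in genus six. The proof bounds the singularities of a fibre that cannot be split by deformation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem in the geography of surfaces is to understand how the general fibre of a fibration constrains the invariants of the total space. Let $f:S\to B$ be a relatively minimal fibration of genus $g\geq 2$ from a smooth projective surface to a curve, and put $K_f=K_S-f^*K_B$ and $\chi_f=\deg f_*\omega_{S/B}$. The slope inequality says that $K_f^2\geq (4-4/g)\chi_f$ (cf.\ \cite{Xia87,CH88}). Better bounds hold when the general fibre is not special. The sharp constants are $3$, $7/2$ and $4$ in genus $3$, $4$ and $5$ (cf.\ \cite{Rei90,Che93,Kon93}). In odd genus and for maximal Clifford index, Konno \cite{Kon99} obtained the constant $6(g-1)/(g+1)$ from a case of Green's conjecture which is now a theorem (cf.\ \cite{HR98,Voi05}).

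For semistable fibrations, all these improvements have one explanation. Let $D$ be an effective divisor on the moduli stack $\Mg$, of class
\begin{equation}\label{class}
a\lambda-\sum_{i=0}^{\lfloor g/2\rfloor} b_i\delta_i,\qquad a>0,\quad b_i>0 .
\end{equation}
We call $f$ \emph{$D$-general} if its general fibre does not lie in the support of $D$. If $f$ is semistable and $D$-general, then $D$ has non-negative degree on $B$, and therefore $K_f^2\geq(12-a/\min b_i)\chi_f$.

The problem we address is whether this inequality survives for arbitrary singular fibres. It does not follow from semistable reduction, which may increase the ratio $K_f^2/\chi_f$. The difference of the two sides is a sum of local terms, the \emph{Horikawa indices} of the fibres, and the question is whether they are non-negative (cf.\ \cite{AK02,AY09}). The closest earlier work is that of Enokizono \cite{Eno23}, who derives their non-negativity from a form of the Morsification conjecture of Reid \cite{Rei90}. We prove it unconditionally for divisors of slope at least six.

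\begin{theorem}\label{main}\textup{(cf.\ Theorem \ref{positive})}
Let $D$ be an effective divisor of class \eqref{class}, and let $s=\max\{6,\,a/\min b_i\}$. Then every relatively minimal $D$-general fibration of genus $g\geq2$ satisfies
$$K_f^2=(12-s)\chi_f+\sum_{t\in B}\Ind(F_t),$$
where $\Ind(F_t)$ is a non-negative number which depends only on $D$ and on the germ of $f$ along the fibre $F_t$. In particular $K_f^2\geq(12-s)\chi_f$.
\end{theorem}

The main application is the even genus counterpart of Konno's theorem. To our knowledge, without a hypothesis on the singular fibres it was known only for $g=4$.

\begin{theorem}\label{even}\textup{(cf.\ Section \ref{seceven})}
Let $f$ be a relatively minimal fibration of even genus $g\geq4$. Suppose that $W^1_{g/2+1}(C)$ is finite and reduced for a general fibre $C$. Then
$$K_f^2\geq\frac{2(g-1)(3g+2)}{g(g+2)}\,\chi_f .$$
In particular, if $g=6$ and $C$ has exactly five $g^1_4$, then $K_f^2\geq\frac{25}{6}\chi_f$, and this bound is sharp.
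\end{theorem}

We also extend Konno's inequality, which is the case $r=1$ below, to all Brill--Noether divisors. No syzygies are used.

\begin{theorem}\label{bn}\textup{(cf.\ Section \ref{secbn})}
Suppose that $g+1=(r+1)(g-d+r)$, where both factors are at least two. If the general fibre of a relatively minimal fibration $f$ of genus $g$ has no $g^r_d$, then
$$K_f^2\geq\frac{6(g-1)}{g+1}\,\chi_f .$$
This bound is sharp for every such $(g,r,d)$.
\end{theorem}

The case of a reduced fibre $F$ illustrates the approach through Morsification (cf.\ \cite{Rei90,AK02,Eno23}). One regards the germ of $f$ as an arc in a parameter space of possibly unstable curves. This space is smooth at $[F]$, so the arc can be moved until it meets only smooth and nodal curves. The total index is unchanged by the move, and semistable fibres have non-negative index. For a non-reduced fibre the parameter space can be singular and reducible, and the argument stops.

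We do not try to decide which non-reduced fibres can be split. Instead we compare the number of deformations of the arc with the number of obstructions, and obtain a numerical restriction on the fibres that remain. For a singular point $p$ of $R=F_{\mathrm{red}}$, let $\tau_p$ be the colength of the integral closure of the Jacobian ideal of $f$ at $p$, after its divisorial part has been removed.

\begin{theorem}\label{split}\textup{(cf.\ Section \ref{secsplit})}
Every singular fibre germ has arbitrarily small deformations which have either at least two singular fibres, or a single singular fibre whose reduction $R$ satisfies
\begin{equation}\label{atomic}
\sum_p\tau_p\leq g-p_a(R)+R^2+1 .
\end{equation}
\end{theorem}

For a fibre satisfying \eqref{atomic}, semistable reduction does give the correct sign of the index. Theorem \ref{main} then follows by induction on the Euler number.

\medskip
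\noindent\textbf{The organization of the paper}

Section 2 collects facts on fibre germs, integral closure, analytic sets in Banach manifolds, and divisors on $\Mg$. In Section 3 we define the index and estimate it by semistable reduction. In Section 4 we deform fibre germs inside a Hilbert scheme and prove Theorem \ref{split}. Section 5 treats the fibres satisfying \eqref{atomic} and proves Theorem \ref{main}. Theorems \ref{even} and \ref{bn} are deduced in Section 6.

\section{Preliminaries}

\begin{convention}
The ground field is $\C$, and $g\geq2$. Fibrations have connected fibres. The classes $\lambda$ and $\delta_i$ are taken on the stack $\Mg$.
\end{convention}

\subsection{Fibre germs}

\begin{defn}
A \emph{fibre germ} is a projective morphism $f:S\to\Delta$ from a smooth complex surface to a disc, with connected fibres of genus $g$, such that $f$ is smooth away from $F=f^*(0)$ and $K_S$ is nef on $F$. We shrink $\Delta$ freely and often denote the germ by $F$.
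\end{defn}

One has $h^0(\cO_F)=1$. Put $R=F_{\mathrm{red}}$. Zariski's lemma says that $R^2\leq0$, with equality exactly when $F$ is a multiple of $R$ (cf.\ \cite[III.8, III.11]{BHPV04}). Let $\mu_p$ be the Milnor number of $R$ at $p$, and put
$$N=g-p_a(R),\qquad \mu=\sum_p\mu_p,\qquad e(F)=\chi_{\mathrm{top}}(F)-(2-2g).$$
Adjunction and the formula $\chi_{\mathrm{top}}(R)=2-2p_a(R)+\mu$ give
\begin{equation}\label{basic}
K_S\cdot(F-R)=2N+R^2,\qquad e(F)=2N+\mu .
\end{equation}
These identities do not use the nefness of $K_S$. With nefness, they show that $N\geq0$ and that $e(F)>0$ unless $F$ is smooth. For a global fibration, Noether's formula reads
\begin{equation}\label{noether}
12\chi_f=K_f^2+\sum_{t\in B}e(F_t).
\end{equation}

\subsection{Integral closure and the Jacobian ideal}

We write $\overline I$ for the integral closure of an ideal $I$. By the valuative criterion, a function belongs to $\overline I$ if and only if its order along every arc is at least the order of $I$.

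\begin{theorem}\label{HD}\textup{(Hoskin--Deligne, cf.\ \cite[Chapter 14]{HS06})}
Let $I\subset\C\{x,y\}$ be a proper ideal of finite colength, and let $r_j\geq1$ be the orders of its successive transforms at its base points, including the infinitely near ones. Then $I$ has multiplicity $\sum r_j^2$, and $\overline I$ has colength $\sum r_j(r_j+1)/2$.
\end{theorem}

For a fibre germ, let $J\subset\cO_S$ be the ideal generated locally by the partial derivatives of $f$. The valuative criterion gives $f\in\overline J$. We have $J=\cO_S(R-F)\cdot J'$, where $J'$ is the unit ideal away from the singular points of $R$. By definition $\tau_p$ is the colength of $\overline{J'}$ at $p$.

\begin{lemma}\label{tau}
If $p$ is a node of $R$, then $\tau_p=\mu_p=1$. At every other singular point of $R$ one has $2\tau_p\geq\mu_p+2$. Moreover
$$\chi(\cO_S/\overline J)=\sum_p\tau_p-N-R^2 .$$
\end{lemma}

\begin{proof}
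We first check that $J'$ has colength $\mu_p$, by the usual computation with a polar curve (cf.\ \cite{Tei77}). Write $f=\prod h_i^{n_i}$ and $h=\prod h_i$ near $p$, in coordinates such that $x=0$ is not a branch of $R$. Then $J'=(P,Q)$, where $P\,dx+Q\,dy=h\,df/f$. Denote local intersection numbers by $i(\cdot,\cdot)$.

On the branch $h_i=0$ we have $Q=n_i\,\partial_yh$, so $i(h,Q)=i(h,\partial_y h)<\infty$. The form $df/f$ has a simple pole on every branch through $p$ which is not contained in $R$. Applied to $x=0$, this gives $i(x,Q)=i(x,h)-1$. Applied to a branch of $Q=0$, it gives $\ord P=\ord h-\ord x$. Hence
$$i(P,Q)=i(h,\partial_y h)-i(x,h)+1 .$$
The right side does not depend on the $n_i$, and the left side is $\mu_p$ when all $n_i=1$.

As $J'$ has two generators, its multiplicity equals its colength. Theorem \ref{HD} now gives $\mu_p=\sum r_j^2$ and $2\tau_p-\mu_p=\sum r_j$. The last sum is $1$ if $\mu_p=1$, and at least $2$ otherwise. Finally $\chi(\cO_S/\overline J)=\chi(\cO_{F-R})+\sum\tau_p$, and $\chi(\cO_{F-R})=-N-R^2$ by \eqref{basic}, because $(F-R)^2=R^2$.
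\end{proof}

\begin{defn}
A singular fibre germ is \emph{numerically atomic} if $\chi(\cO_S/\overline J)\leq1$. By Lemma \ref{tau}, this is the inequality \eqref{atomic}.
\end{defn}

\subsection{Analytic sets in Banach manifolds}

We need two elementary cases of the theory in \cite{Ram70}, and include the proof.

\begin{lemma}\label{banach}
Let $\cK$ be the common zero set of $h<\infty$ holomorphic functions on a complex Banach manifold $\cV$.
\begin{enumerate}
\item If near one of its points $\cK$ is contained in a submanifold of finite codimension $c$, then $c\leq h$.
\item Every non-empty open subset of $\cK$ contains a point near which $\cK$ is a submanifold of finite codimension.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a transversal slice of dimension $c$. The $h$ functions have an isolated common zero on it, so $c\leq h$.

For (2), choose a point $x$ in the open subset and a submanifold $\cV'$ as in (1), with $c$ as large as possible. Identify $\cV'$ with a small ball around $x$. If $\cK$ does not contain this ball, some non-zero holomorphic function $\psi$ on $\cV'$ vanishes on $\cK$. Let $j\geq1$ be minimal such that some $j$-th directional derivative of $\psi$ does not vanish identically on $\cK\cap\cV'$. Then some derivative of order $j-1$ vanishes on $\cK\cap\cV'$ and has non-zero differential at one of its points. This contradicts the maximality of $c$.
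\end{proof}

\subsection{Divisors on the moduli space of curves}

\begin{theorem}\label{EH}\textup{(cf.\ \cite{HM82}, \cite[Theorems 1 and 2]{EH87})}
\begin{enumerate}
\item Let $g+1=(r+1)(g-d+r)$, with both factors at least two. There is an effective divisor on $\Mg$, contained in the closure of the locus of smooth curves with a $g^r_d$, whose class is a positive multiple of
$$(g+3)\lambda-\frac{g+1}{6}\delta_0-\sum_{i\geq1}i(g-i)\delta_i .$$
\item Let $g=2d-2\geq4$. There is an effective divisor on $\Mg$, contained in the closure of the locus of smooth curves with a $g^1_d$ violating the Petri condition, whose class is a positive multiple of
$$(6d^2+d-6)\lambda-\sum_{i\geq 0} b_i\delta_i,\qquad\text{where } b_i\geq b_0=d(d-1).$$
\end{enumerate}
\end{theorem}

\section{The local index and semistable reduction}

In this section we define the index of a fibre germ and bound it from below in terms of the singularities of the fibre.

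\subsection{Definition of the index}

Fix $D$ and $s$ as in Theorem \ref{main}. After replacing $D$ by a multiple, we may assume that \eqref{class} is its class in $\Pic(\Mg)$. Then $D+\sum b_i\delta_i$ is the divisor of a section $\Phi$ of $\lambda^{\otimes a}$. Put $b=a/s$, so that $b\leq b_i$ for all $i$.

For a $D$-general fibre germ, $\Phi$ defines a non-zero section of $(\det f_*\omega_{S/\Delta})^{\otimes a}$ over the punctured disc. We will see in Proposition \ref{estimate} that it extends holomorphically over $0$.

\begin{defn}(cf.\ \cite{AY09,Eno23})
The \emph{index} of a $D$-general fibre germ is
$$\Ind(F)=\frac1b\ord_0\Phi-e(F).$$
\end{defn}

Smooth fibres have non-negative index. For a global fibration the orders of $\Phi$ add up to $a\chi_f$, so \eqref{noether} gives
\begin{equation}\label{equality}
\sum_{t\in B}\Ind(F_t)=K_f^2-(12-s)\chi_f .
\end{equation}

\subsection{The contribution of semistable reduction}

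We use the invariants of Tan (cf.\ \cite{Tan96,LT13}). Blow up singular points of the reduced fibre which are not nodes, until the reduced total transform is nodal. Call the resulting surface $\widetilde S$, its fibre $\widetilde F=\sum n_iC_i$, and the reduced fibre $\widetilde R$. Let $m_j\geq2$ be the multiplicities of the successive reduced total transforms at the centres. For positive integers $m,n$ put
$$[m,n]=\frac{\gcd(m,n)^2}{mn}\leq\min\Big\{\frac mn,\frac nm\Big\}.$$
For a singular point $p$ of $R$, define
$$\alpha_p=\sum(m_j-2)^2,\qquad \beta_p=\sum[m,n].$$The first sum runs over the centres above $p$. The second runs over the nodes of $\widetilde R$ above $p$, and $m,n$ are the multiplicities in $\widetilde F$ of the two branches. Put $\alpha=\sum\alpha_p$ and $\beta=\sum\beta_p$.

Let $M$ be a common multiple of the $n_i$, let $\Delta'\to\Delta$ be given by $t=u^M$, and let $f':S'\to\Delta'$ be the normalization of $X=\widetilde S\times_\Delta\Delta'$. It has reduced nodal fibres and at worst rational double points (cf.\ \cite[III.10]{BHPV04}). Its stable model gives a map $\Delta'\to\Mg$, under which the Hodge bundle pulls back to $f'_*\omega_{S'/\Delta'}$. Define $\delta(F)\geq0$ by requiring that $\sum\delta_i$ pull back with multiplicity $M\delta(F)$ at $u=0$.

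The next estimate is a consequence of Tan's formulas for the Chern numbers of a fibre. We give a local proof, since we will apply it to analytic germs.

\begin{prop}\label{estimate}
The section $\Phi$ is holomorphic at $0$, and
$$2\Ind(F)\geq 2N+R^2+\alpha-\mu-\beta+2\delta(F).$$
\end{prop}

\begin{proof}
Put $G_\theta=\lfloor\theta\widetilde F\rfloor$. As modules over $\cO_{\widetilde S}$,
$$\cO_X=\bigoplus_{j=0}^{M-1}u^j\cO_{\widetilde S},\qquad \cO_{S'}=\bigoplus_{j=0}^{M-1}u^j\cO_{\widetilde S}(G_{j/M}).$$
By duality, $\omega_{S'/\Delta'}$ is a subsheaf of $\omega_{X/\Delta'}$ with quotient $\mathcal Q=\bigoplus_j\omega_{\widetilde S}|_{G_{j/M}}$. The sheaf $R^1f'_*\omega_{S'/\Delta'}\simeq\cO_{\Delta'}$ has no torsion. Hence
$$f'_*\omega_{S'/\Delta'}\subset f_*\omega_{S/\Delta}\otimes\cO_{\Delta'}$$
has colength $h^0(\mathcal Q)$. With respect to the smaller lattice, $\Phi$ vanishes to order at least $bM\delta(F)$. It follows that $\Phi$ is holomorphic and that $M\ord_0\Phi\geq a\,h^0(\mathcal Q)+bM\delta(F)$. Since $a/b\geq6$, we obtain
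\begin{equation}\label{first}
\Ind(F)\geq\frac{6\chi(\mathcal Q)}{M}+\delta(F)-e(F).
\end{equation}

The divisor $G_\theta$ is constant for $j/M\leq\theta<(j+1)/M$. So Riemann--Roch gives
$$\frac{\chi(\mathcal Q)}{M}=\frac12\int_0^1\big(K_{\widetilde S}\cdot G_\theta-G_\theta^2\big)\,d\theta .$$
Let $\widetilde N$ and $\widetilde\mu$ be the invariants of $\widetilde F$. The mean of $\lfloor\theta n\rfloor$ is $(n-1)/2$, so \eqref{basic} gives
$$\int_0^1K_{\widetilde S}\cdot G_\theta\,d\theta=\widetilde N+\frac12\widetilde R^2 .$$
As $\widetilde F\cdot C_i=0$, we have $G_\theta^2=(\sum\{\theta n_i\}C_i)^2$, where braces denote fractional parts. The Fourier series of $\{\theta\}$ gives $\int_0^1\{m\theta\}\{n\theta\}\,d\theta=\frac14+\frac1{12}[m,n]$. Therefore
$$\int_0^1G_\theta^2\,d\theta=\frac13\widetilde R^2-\frac16(\widetilde\mu-\beta).$$
Together these yield $12\chi(\mathcal Q)/M=6\widetilde N+\widetilde R^2+\widetilde\mu-\beta$.

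Blowing up a point of multiplicity $m$ on the reduced fibre raises $N$ by $(m-1)(m-2)/2$, lowers $R^2$ by $(m-1)^2$, and raises $2N+\mu$ by one. So it raises $6N+R^2+\mu$ by $(m-2)^2$, and
$$\frac{12\chi(\mathcal Q)}{M}=6N+R^2+\mu+\alpha-\beta .$$
Substituting this and $e(F)=2N+\mu$ into \eqref{first} proves the proposition.
\end{proof}

\begin{lemma}\label{alphabeta}
If a singular point $p$ of $R$ is not a node, then $\beta_p\leq\alpha_p$.
\end{lemma}

\begin{proof}
This is a local statement about an effective divisor on a smooth surface, and we argue by induction on the number of blow-ups. Let $m$ be the multiplicity of $R$ at $p$. Blow up $p$, and let $n$ be the multiplicity of the exceptional curve $E$ in the total transform. By induction, $\beta_q\leq\alpha_q$ at each singular point $q\in E$ of the reduced total transform which is not a node.

If $m=2$, then the strict transform of $R$ meets $E$ at a single point, with intersection number two. This point is not a node, and we are done. If $m\geq3$, let $n_1,\dots,n_l$ be the multiplicities of the branches which form nodes with $E$. These nodes contribute $\sum[n_i,n]\leq\sum n_i/n\leq1$ to $\beta_p$, while the first blow-up contributes $(m-2)^2\geq1$ to $\alpha_p$.
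\end{proof}

\section{Deformations of fibre germs}

The goal of this section is Theorem \ref{split}. Fix a singular fibre germ $F$.

\subsection{Arcs in the Hilbert scheme}

Embed $S$ in $\PP\times\Delta$, where $\PP$ is a projective space, so that $H^1(\cO_F(1))=0$. Let $H$ be the open subscheme of the Hilbert scheme of $\PP$ parameterizing curves $C$ with the Hilbert polynomial of $F$ such that
\begin{enumerate}[(a)]
\item $C$ is a local complete intersection of embedding dimension at most two;
\item $h^0(\cO_C)=1$, $H^1(\cO_C(1))=0$, and $\omega_C$ is nef.
\end{enumerate}
Nefness is open here because the locus of curves having a component of negative degree is constructible and closed under specialization. By the Euler sequence, $H^1(T_\PP|_C)=0$ for all $[C]\in H$.

Let $\pi$ be the universal curve and $\cN$ its normal bundle. Put $k=h^1(\cN|_F)$ and $n+k=h^0(\cN|_F)$. By deformation theory (cf.\ \cite[I.2]{Kol96}), an analytic neighbourhood $U$ of $[F]$ in $H$ is the zero scheme of a holomorphic map $G$ from an open subset of $\C^{n+k}$ to $\C^k$. We shrink $U$ so that $\det\pi_*\omega_\pi$ is trivial, and so that $R\pi_*\cN$ is represented, compatibly with base change, by a matrix $\varphi:\cO_U^{n+k}\to\cO_U^k$.

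\begin{lemma}\label{tangent}
The matrix $dG$ is surjective at every point of $U$ which represents a smooth curve. Let $\gamma:(\C,0)\to U$ be an arc whose family $f:S\to\Delta$ is a fibre germ, and consider $dG(\gamma):\C\{t\}^{n+k}\to\C\{t\}^k$.
\begin{enumerate}
\item The cokernel has length $h^1(\cO_S/J)$.
\item There is a $\C\{t\}$-linear surjection $\rho:\ker dG(\gamma)\to H^0(\cO_S/J)$.
\item Let $\gamma_\sigma$ be a holomorphic family of arcs in $U$ with $\gamma_0=\gamma$ and derivative $\dot\gamma$ at $\sigma=0$. Identify the corresponding surfaces near a point of $S$, and write their projections to $\Delta$ as $f+\sigma\dot f+\cdots$. Then $\rho(\dot\gamma)$ is locally the class of $\dot f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a coherent sheaf $\mathcal G$ on $U$ one has, functorially,
$$\mathcal Hom(\Omega_U,\mathcal G)=\pi_*(\cN\otimes\pi^*\mathcal G)=\ker(\varphi\otimes\mathcal G).$$
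So the transposes of $dG$ and $\varphi$ are two presentations of $\Omega_U$ of the same size. At a smooth curve the normal bundle is a quotient of $T_\PP|_C$, so $\varphi$ is surjective, and hence so is $dG$. Along $\gamma$, the cokernels of both matrices have the same length as the torsion of $\gamma^*\Omega_U$. Thus $\ker dG(\gamma)=(f_*\cN)_0$, and $\coker dG(\gamma)$ has the same length as $R^1f_*\cN$.

The normal sequence of $S$ in $\PP\times\Delta$ identifies the cokernel of $T_\PP|_S\to\cN$ with the cokernel of $T_S\to f^*T_\Delta$, which is $\cO_S/J$. Let $\mathcal I\subset\cN$ be the image of $T_\PP|_S$. The fibres have dimension one and $R^1f_*(T_\PP|_S)=0$, so the higher direct images of $\mathcal I$ vanish. This proves (1) and (2).

For (3), the chosen identification gives a local section of $T_{\PP\times\Delta}|_S$ lifting $\dot\gamma$, and its component along $\Delta$ is $\dot f$.
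\end{proof}

\subsection{The space of small deformations}

Let $\gamma_F$ be the arc of the given germ. After rescaling $t$, it is holomorphic near the closed unit disc and has smooth fibres for $0<|t|\leq1$. We may also assume that the last $k$ columns of $dG(\gamma_F)$ are independent on $|t|=1$. If $F$ is $D$-general, we further arrange that $\Phi$ has no zero on $0<|t|\leq1$.

Let $\cB$ be the Banach algebra of functions continuous on the closed unit disc and holomorphic in its interior. Let $\cK$ be a small neighbourhood of $\gamma_F$ in the set
$$\{\gamma\in\cB^{n+k}:G\circ\gamma=0\}.$$
Each $\gamma\in\cK$ gives a family of curves $S_\gamma$ over the disc. These are the \emph{small deformations} in Theorem \ref{split}.

\begin{lemma}\label{conserve}
If $\cK$ is small enough, then for each $\gamma\in\cK$ the surface $S_\gamma$ is smooth and has finitely many singular fibres, all in $|t|<\frac12$. Its fibres $F_t$ are fibre germs, and $\sum_te(F_t)=e(F)$. If $F$ is $D$-general, then so are the $F_t$, and $\sum_t\Ind(F_t)=\Ind(F)$.
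\end{lemma}

\begin{proof}
The fibres over $\frac12\leq|t|\leq1$ stay smooth, so there are finitely many singular fibres. The surface $S_\gamma$ is obtained by substituting $\gamma$ into local equations of the universal curve. On $|t|\leq\frac34$, the arc $\gamma$ and its derivative are close to those of $\gamma_F$. So over this disc $S_\gamma$ is a compact manifold with boundary, $C^1$-close to $S$ and hence diffeomorphic to it. Comparing Euler numbers gives the first sum. The fibres are connected and the canonical class is nef on them by condition (b).

In the chosen trivialization, $\sum_t\ord_t\Phi$ is the winding number of $\Phi\circ\gamma$ on the unit circle. It does not change for $\gamma$ close to $\gamma_F$.
\end{proof}

\begin{prop}\label{kuranishi}
Suppose that $S_\gamma$ has exactly one singular fibre, over $t_0$, and let $J$ be its Jacobian ideal. Let $T\subset\cB^{n+k}$ be the kernel of $dG(\gamma)$.
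\begin{enumerate}
\item Near $\gamma$, the set $\cK$ is the zero set of $h^1(\cO_{S_\gamma}/J)$ holomorphic functions on a Banach submanifold $\cV_\gamma\subset\cB^{n+k}$ whose tangent space at $\gamma$ is $T$.
\item The map $\rho:T\to H^0(\cO_{S_\gamma}/J)$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
Composition with $G$ is a holomorphic map from an open subset of $\cB^{n+k}$ to $\cB^k$. Its derivative at $\gamma$ is multiplication by $dG(\gamma)=(A_1\,|\,A_2)$, where $A_2$ is square. As $\det A_2$ has no zero on the circle, it is the product of a unit of $\cB$ and a polynomial $q$ with all roots in the open disc.

The image of the derivative contains $q\cB^k$, and $\cB/q\cB=\C[t]/(q)$. So the image is closed, and the cokernel is the direct sum of the local cokernels at the roots of $q$. By Lemma \ref{tangent} it has dimension $h^1(\cO_{S_\gamma}/J)$. The first projection maps $T$ isomorphically onto
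$$\{v\in\cB^n:\adj(A_2)A_1v\in q\cB^k\},$$
a closed subspace of finite codimension. Hence $T$ has a closed complement.

Let $\cV_\gamma$ be the set of arcs $\eta$ such that $G\circ\eta$ lies in a fixed finite-dimensional complement of the image. The implicit function theorem shows that it is a submanifold near $\gamma$, with tangent space $T$. This proves (1).

For (2), let $(v_1,v_2)$ be a germ at $t_0$ in the kernel of $dG(\gamma)$. Choose a polynomial vector $w_1$ which agrees with $v_1$ to high order at $t_0$ and vanishes to high order at the other roots of $q$. Then $w_1$ is the projection of an element $w\in T$. The difference $w-(v_1,v_2)$ is a high power of $t-t_0$ times an element of the local kernel. Such a power annihilates $H^0(\cO_{S_\gamma}/J)$, so (2) follows from Lemma \ref{tangent}(2).
\end{proof}

\subsection{Deformations which do not split the fibre}\label{secsplit}

The next lemma is a form of Teissier's idealistic Bertini theorem (cf.\ \cite{Tei77}). The curves in it need not be reduced.

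\begin{lemma}\label{bertini}
Every reduced closed subscheme $Z\subset H$ has a dense Zariski open subset $Z^\circ$ with the following property. Pull back the universal curve by a holomorphic map from a disc to $Z^\circ$, and write it near any point as $\{h(x,y,\sigma)=0\}$, where $\sigma$ is the coordinate of the disc. Then $\partial_\sigma h|_{\sigma=0}$ is integral over the ideal $(h,\partial_xh,\partial_yh)|_{\sigma=0}$.
\end{lemma}

\begin{proof}
The assertion is empty at a smooth point of the curve. At a singular point, two presentations differ by a unit and a change of coordinates depending on $\sigma$. These multiply $\partial_\sigma h$ by a unit modulo the ideal in question. So it is enough to treat one presentation.

We may assume that $Z$ is smooth, affine and irreducible, with trivial tangent bundle. By condition (a), the universal curve over $Z$ is covered by finitely many open sets of the form $\{h=0\}\subset\cY$, where $\cY$ is affine and smooth of relative dimension two over $Z$. Let $I$ be the ideal generated by $h$ and its derivatives along the fibres of $\cY\to Z$. Let $\xi$ be a vector field on $Z$, and let $\widetilde\xi$ be a lift to $\cY$.

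We claim that $\widetilde\xi h$ is integral over $I$ on the generic fibre. Let $L$ be an algebraic closure of $\C(Z)$, and let $\psi:\cO(\cY)\to L[[z]]$ be a homomorphism over $\cO(Z)$. Extend $\xi$ to a derivation of $L$, and then coefficientwise to $L[[z]]$. The map $\xi\circ\psi-\psi\circ\widetilde\xi$ is an $\cO(Z)$-linear derivation, so its value on $h$ lies in $\psi(I)L[[z]]$. Also $\ord\xi(\psi(h))\geq\ord\psi(h)$. Thus $\psi(\widetilde\xi h)\in\psi(I)L[[z]]$, and the valuative criterion proves the claim.

Apply this to a frame of vector fields on $Z$ and to all the charts. The finitely many equations of integral dependence hold over a dense open subset $Z^\circ$. They restrict to each fibre over $Z^\circ$, which gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Take $\cK$ as small as we like. Since $e(F)>0$, every $S_\gamma$ has a singular fibre by Lemma \ref{conserve}. We may assume that each has exactly one, say over $t(\gamma)$. The function $t(\gamma)$ takes values in a compact disc and has closed graph, so it is continuous. Along a holomorphic disc in $\cK$ its graph is analytic, so it is holomorphic there.

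By Proposition \ref{kuranishi}(1) and Lemma \ref{banach}(2), some non-empty open subset $\cK'\subset\cK$ is a submanifold of finite codimension in $\cV_{\gamma_F}$. Let $Z\subset H$ be the Zariski closure of the image of
$$\cK'\longrightarrow H,\qquad\gamma\longmapsto\gamma(t(\gamma)).$$
The preimage of the set $Z^\circ$ of Lemma \ref{bertini} is open and non-empty. Fix $\gamma$ in it, and let $f$ be the projection of $S_\gamma$ to the disc. Write $\cO=\cO_{S_\gamma}$, and keep the notation $J,T$ of Proposition \ref{kuranishi}.

Let $T'\subset T$ be the tangent space of $\cK'$ at $\gamma$. It has finite codimension, because $T$ is contained in the tangent space of $\cV_{\gamma_F}$ at $\gamma$. Thus $\cK'$ is also a submanifold of finite codimension in $\cV_\gamma$ near $\gamma$, and Lemma \ref{banach}(1) gives
\begin{equation}\label{upper}
\dim T/T'\leq h^1(\cO/J).
\end{equation}

Every $v\in T'$ is the derivative of a holomorphic family $\gamma_\sigma$ in $\cK'$. For small $\sigma$ its singular fibres are parameterized by $Z^\circ$. In the notation of Lemma \ref{tangent}(3), they have the local equation
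$$h=f+\sigma\dot f+\cdots-t(\gamma_\sigma).$$
Let $c\in\C$ be the derivative of $t(\gamma_\sigma)$ at $0$. Since $f-t(\gamma)\in\overline J$, Lemma \ref{bertini} shows that $\dot f-c\in\overline J$ at every point of the singular fibre. Hence
$$\rho(T')\subset\C\cdot1+H^0(\overline J/J).$$
The sheaf $\overline J/J$ has finite length. By Proposition \ref{kuranishi}(2),
\begin{equation}\label{lower}
\dim T/T'\geq h^0(\cO/J)-1-\length(\overline J/J).
\end{equation}
Comparing \eqref{upper} and \eqref{lower}, we find
$$\chi(\cO/\overline J)=\chi(\cO/J)-\length(\overline J/J)\leq1 .$$
So the singular fibre of $S_\gamma$ is numerically atomic.
\end{proof}

\section{Positivity of the index}

\subsection{Numerically atomic fibres}

\begin{prop}\label{atoms}
A numerically atomic $D$-general fibre germ has non-negative index.
\end{prop}

\begin{proof}
For a singular point $p$ of $R$, put
$$\varepsilon_p=2\tau_p-\mu_p+\alpha_p-\beta_p .$$
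If $p$ is a node whose branches have multiplicities $m,n$ in $F$, then $\varepsilon_p=1-[m,n]$. This is $0$ if $m=n$, and at least $\frac12$ otherwise. If $p$ is not a node, then $\varepsilon_p\geq2$ by Lemmas \ref{tau} and \ref{alphabeta}.

The hypothesis says that $N\geq\sum\tau_p-R^2-1$. Inserting this in Proposition \ref{estimate} gives
\begin{equation}\label{final}
2\Ind(F)\geq-R^2-2+\sum_p\varepsilon_p .
\end{equation}
We distinguish three cases.

\begin{enumerate}[(i)]
\item \emph{Some singular point of $R$ is not a node.} Then $\sum\varepsilon_p\geq2$, and the right side of \eqref{final} is non-negative.

\item \emph{The curve $R$ is nodal and $F$ is not a multiple of $R$.} Then $-R^2\geq1$. As $R$ is connected, at some node the two multiplicities $m,n$ are different. Suppose that there is only one such node. Then $F=mR_1+nR_2$, with $R=R_1+R_2$ and $R_1\cdot R_2=1$. The equations $F\cdot R_1=F\cdot R_2=0$ show that $m$ and $n$ divide each other, a contradiction. So $\sum\varepsilon_p\geq1$, and again the right side of \eqref{final} is non-negative.

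\item \emph{The curve $R$ is smooth or nodal, and $F=mR$.} Take $M=m$ in Section 3. Then $S'\to S$ is \'etale of degree $m$. Thus $S'$ is smooth, its canonical class is nef on the central fibre, and this fibre is reduced with $m\mu$ nodes. It is a semistable model, so $\delta(F)=\mu$. Since $R^2=\alpha=0$ and $\beta=\mu$, Proposition \ref{estimate} gives $\Ind(F)\geq N\geq0$. \qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By \eqref{equality}, it remains to prove the following local statement.

\begin{theorem}\label{positive}
Every $D$-general fibre germ has non-negative index.
\end{theorem}

\begin{proof}
We use induction on $e(F)$. If $e(F)=0$, then $F$ is smooth and the assertion is clear. Otherwise choose a small deformation as in Theorem \ref{split}. By Lemma \ref{conserve}, it suffices to show that each of its singular fibres has non-negative index.

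If there are at least two singular fibres, their invariants $e$ are positive and add up to $e(F)$, so the induction hypothesis applies to each. If there is only one, it is numerically atomic, and Proposition \ref{atoms} applies.
\end{proof}

\section{Relation to Brill--Noether theory}

\subsection{Fibrations of even genus}\label{seceven}

\begin{proof}[Proof of Theorem \ref{even}]
Write $g=2d-2$, and let $D$ be the divisor of Theorem \ref{EH}(2). If $W^1_d(C)$ is finite and reduced, then all pencils of degree $d$ on $C$ satisfy the Petri condition. This is an open condition on smooth curves, so $f$ is $D$-general. We have
$$s=\frac{6d^2+d-6}{d(d-1)}>6,\qquad 12-s=\frac{(2d-3)(3d-2)}{d(d-1)}=\frac{2(g-1)(3g+2)}{g(g+2)},$$
and Theorem \ref{main} gives the inequality.

For $g=6$, the scheme $W^1_4(C)$ has length five whenever it is finite. It is therefore reduced if it has five points. A general curve of genus six lies in the system $|-2K|$ on the smooth quintic del Pezzo surface (cf.\ \cite{AH81}). Blow up the $20$ base points of a general pencil in this system. The result is a relatively minimal fibration over $\PP^1$ which satisfies the hypothesis and has
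$$K_f^2=(5-20)+8\cdot5=25,\qquad\chi_f=1+5=6 .$$
So the bound is attained.
\end{proof}

\subsection{Brill--Noether divisors}\label{secbn}

\begin{proof}[Proof of Theorem \ref{bn}]
Let $D$ be the divisor of Theorem \ref{EH}(1). Having a $g^r_d$ is a closed condition on smooth curves, so $f$ is $D$-general. The smallest boundary coefficient is that of $\delta_0$. Hence $s=6+12/(g+1)$, and Theorem \ref{main} gives the inequality.

Take a K3 surface whose Picard group is generated by an ample class of genus $g$. The smooth curves in this class have no linear series with negative Brill--Noether number (cf.\ \cite{Laz86}). Blowing up the $2g-2$ base points of a general pencil gives a relatively minimal fibration with $K_f^2=6(g-1)$ and $\chi_f=g+1$.
\end{proof}

For example, a fibration of genus eight whose general fibre has no $g^2_7$ satisfies the sharp inequality $K_f^2\geq\frac{14}{3}\chi_f$.

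\subsection{Further discussion}

Theorem \ref{split} is weaker than the Morsification conjecture, and we do not classify the fibres which cannot be split. For instance, let $C'\to C$ be a double cover of a curve of genus $h$ with $r$ branch points. The minimal resolution of the diagonal quotient of $C'\times\Delta$ has the fibre $2C+E_1+\dots+E_r$. For this fibre $\chi(\cO_S/\overline J)=r-h+1$, so it is numerically atomic whenever $r\leq h$.

The condition $s\geq6$ is used only in \eqref{first}, and we do not claim that $6$ is the best threshold. We also do not claim that Theorem \ref{even} is sharp for $g\geq8$. For a sufficiently general fibre, other divisors can give more. In genus ten, the divisor of curves on K3 surfaces has $a/\min b_i=7$ (cf.\ \cite{FP05}). So $K_f^2\geq5\chi_f$ for every relatively minimal fibration of genus ten whose general fibre lies outside this divisor.

\end{document}
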